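\documentclass[11pt]{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\HH}{\operatorname{H}}
\newcommand{\Emb}{\operatorname{Emb}}
\newcommand{\Ebar}{\overline{\Emb}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calS}{\mathcal{S}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Cycles, legs, and spaces of knots]{Cycles modulo two, legs of Jacobi diagrams, and rational homotopy of spaces of knots}
\author{Claude}
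\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\calP_{g,k}$ be the rational vector space of connected Jacobi diagrams with $g\ge 2$ loops and $k$ legs. These spaces are summands of the rational homotopy of the space of long knots in an odd-dimensional Euclidean space, and their duals are spaces of primitive Vassiliev invariants. Our main theorem says that $\calP_{g,k}$ is spanned by diagrams in which some cycle carries at most $k/(2^g-1)$ legs. The constant $2^g-1$ is optimal for every $g$. Although the statement is rational, the proof takes place in characteristic two.

Call a weight system cuspidal if it vanishes on all diagrams that have a cycle without legs. We show that cuspidal weight systems, of any loop order, do not detect the orientation of knots. We also determine their growth: in degree $n$ they form a space of dimension $n^{(1+o(1))\log_2 n}$.
\end{abstract}

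\maketitle

\tableofcontents

\section{Introduction}\label{S:Intro}

Let $M$ be a manifold, $V$ a Euclidean space, and $\Ebar(M,V)$ the space of embeddings of $M$ in $V$ modulo immersions. Arone, Lambrechts and Voli\'c \cite{ALV} proved that in high codimension the rational homology of $\Ebar(M,V)$ is the direct sum of the contributions of the layers of its orthogonal tower. They suggested that one should be able to calculate with these layers. Later work \cite{LTV,AT,FTW} has translated the calculation into graph homology, which remains largely unknown.

This paper concerns the most classical part of that homology. A \emph{Jacobi diagram} is a finite graph whose vertices are univalent or trivalent, with a cyclic order of the half-edges at each trivalent vertex. Its univalent vertices are called \emph{legs}. Let $\calP_{g,k}$ be the rational vector space spanned by connected Jacobi diagrams with first Betti number $g$ and $k$ legs, modulo the AS and IHX relations. The \emph{degree} of such a diagram is $n=g+k-1$, and a linear functional on $\calP_{g,k}$ is a \emph{weight system}. For $k\ge1$ and odd $d\ge5$, the space $\calP_{g,k}$ is a direct summand of $\pi_{n(d-3)}\otimes\Q$ of the space of long knots in $\R^d$ modulo immersions \cite{AT}. For $d=3$, the weight systems are the symbols of the primitive rational Vassiliev invariants \cite{Ko,BN}. The cases $g\le 1$ are elementary, and we assume throughout that $g\ge2$.

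There are two long-standing problems about these spaces. The first is the \emph{odd Vassiliev conjecture}, which says that $\calP_{g,k}=0$ for odd $k$. Equivalently, rational Vassiliev invariants cannot tell a knot from its reverse. It was proved for $g=3$ by Moskovich and Ohtsuki \cite{MO} and for $g=4$ by Kuperberg \cite{Ku}. The second problem is to find the rate of growth of the dimension in degree $n$. Lower bounds are due to Chmutov and Duzhin \cite{CD}, Kontsevich, and Dasbach \cite{Da}, the last of them of the form $e^{c\sqrt n}$. For an upper bound see Zagier \cite{Za}.

For both problems one would like to know how far the IHX relation allows one to rearrange the legs. We answer one question of this kind in all loop orders. By a \emph{cycle} we always mean an embedded circle.

\begin{thm}\label{T:Main}
The space $\calP_{g,k}$ is spanned by diagrams in which some cycle carries at most
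$$\frac{k}{2^g-1}$$
legs. In particular, if $k<2^g-1$ then it is spanned by diagrams that have a cycle with no legs.
\end{thm}

For comparison, an individual diagram need not have a cycle without legs once $k\ge g$. To say in what sense the theorem is sharp, we dualize.

\begin{definition}
For $m\ge1$, let $\calC^m_{g,k}$ be the space of weight systems on $\calP_{g,k}$ that vanish on every diagram having a cycle with fewer than $m$ legs. We call the elements of $\calC^1_{g,k}$ \emph{cuspidal}.
\end{definition}

Let $q_g(j)$ be the number of partitions of $j$ into parts of size $2,3,\ldots,g+1$.

\begin{thm}\label{T:Range}\

\begin{enumerate}
\item If $k<m(2^g-1)$ then $\calC^m_{g,k}=0$.
\item If $k$ is odd then $\calC^m_{g,k}=0$.
\item If $k$ is even and $k\ge m(2^g-1)$ then
$$\dim\calC^m_{g,k}\ge q_g\big(k-m(2^g-1)\big).$$
\end{enumerate}
\end{thm}

Part (1) is the dual form of Theorem~\ref{T:Main}. Part (2) is the odd Vassiliev conjecture for cuspidal weight systems. Since $q_g(j)>0$ for all $j\ge 0$ except $j=1$, we obtain a complete answer when $m$ is even.

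\begin{cor}\label{C:Even}
For even $m$, the space $\calC^m_{g,k}$ is non-zero if and only if $k$ is even and $k\ge m(2^g-1)$.
\end{cor}

For odd $m$, Theorem~\ref{T:Range} decides all values of $k$ except $k=m(2^g-1)+1$. It also determines the growth of the cuspidal part (Theorem~\ref{T:Growth} in the paper).

\begin{thm}\label{T:GrowthIntro}
As $n\to\infty$,
$$\sum_{g+k-1=n}\dim\calC^1_{g,k}=n^{(1+o(1))\log_2n}.$$
\end{thm}

Here is the idea of the proof of Theorem~\ref{T:Main}. A weight system assigns to each trivalent graph $\Gamma$ of rank $g$ a polynomial $f_\Gamma$ of degree $k$ in $\HH_1(\Gamma)$. It is cuspidal when $f_\Gamma$ is divisible by the class of every cycle of $\Gamma$. A graph may have very few cycles, so this does not immediately make $k$ large. We therefore reduce modulo two. A non-zero class in $\HH_1(\Gamma;\F_2)$ is a disjoint union of cycles, and the IHX relation allows us to bring two of them together. Modulo two, \emph{both} of the other terms in the IHX relation then merge the two cycles into one. It follows that the reduction of $f_\Gamma$ is divisible by all $2^g-1$ non-zero classes.

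\begin{rem}
These results fall short of the two problems stated above. The cuspidal weight systems are a small part of all weight systems, and we neither prove the odd Vassiliev conjecture nor determine the growth of $\calP_{g,k}$. The scope of the paper is also narrower than that of \cite{ALV}, since it treats only the trivalent part of the homotopy of spaces of knots.
\end{rem}

Several ingredients are borrowed. The description of legs by polynomials is that of \cite{MO,Ku}, and Lemma~\ref{L:Y} is Kuperberg's. The weight systems in part (3) of Theorem~\ref{T:Range} come from the planar part of Bar-Natan's construction with marked surfaces \cite{BN}, which is also the source of the lower bounds in \cite{CD,Da}. Permuting the edges attached to a cycle, modulo graphs with a shorter cycle, is a standard device, used for instance by Kneissler \cite{Kn}. The product of all non-zero linear forms over $\F_2$ is Dickson's invariant \cite{Di}. To our knowledge, its use here through Proposition~\ref{P:Forcing}, and the resulting exponential bound, are new.

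\subsection{A section by section outline}
In Section~\ref{S:Polynomials} we describe weight systems as families of polynomials, and express membership in $\calC^m_{g,k}$ by divisibility. Section~\ref{S:ModTwo} contains the combinatorial statement about cycles modulo two, and in Section~\ref{S:Bound} we deduce Theorem~\ref{T:Main} from it. In Section~\ref{S:Orientation} we show that cuspidal weight systems have an even number of legs. In Section~\ref{S:Planar} we construct the examples that show the bound is sharp. In Section~\ref{S:Growth} we count.

\section{Weight systems and polynomials}\label{S:Polynomials}

\subsection{Skeleta}
A \emph{skeleton} is a connected trivalent graph $\Gamma$ of first Betti number $g$, with a cyclic order at each vertex. Loops and multiple edges are allowed. A skeleton has $2g-2$ vertices, so there are finitely many up to isomorphism. A Jacobi diagram in which two legs meet at a vertex vanishes by AS. Hence $\calP_{g,k}$ is spanned by skeleta with $k$ legs attached along their edges, and we only consider diagrams of this form.

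Let $e$ be an edge of $\Gamma$ with distinct endpoints. Call the remaining half-edges at one endpoint $a,b$ and those at the other $s,t$, and denote this configuration by $(ab|st)$. Contracting $e$ produces a $4$-valent vertex. Its three resolutions
$$(ab|st),\qquad(as|bt),\qquad(at|bs)$$
form an \emph{IHX triple}. The contractions identify the first homology groups of the three graphs, with any coefficients. Under this identification a homology class keeps its coefficients on all edges other than the one being replaced.

\subsection{Legs as derivatives}
An oriented edge $e$ of $\Gamma$ defines a class $[e]\in\HH^1(\Gamma;\Q)$, which sends a homology class $z$ to its coefficient $e(z)$ on $e$. We view $\Sym\HH_1(\Gamma;\Q)$ as the ring of polynomial functions on $\HH^1(\Gamma;\Q)$, and write $\partial_e$ for the derivative in the direction $[e]$. Thus $\partial_ez=e(z)$. We use the following standard description; see \cite[Lemma 3.1 and Section 3.3]{Ku}.

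\begin{prop}\label{P:Dictionary}
Weight systems on $\calP_{g,k}$ correspond bijectively to families of polynomials $f_\Gamma\in\Sym^k\HH_1(\Gamma;\Q)$, one for each skeleton, with the following properties.
\begin{enumerate}
\item The family is compatible with isomorphisms of skeleta.
\item Reversing the cyclic order at one vertex changes the sign of $f_\Gamma$.
\item For each IHX triple, the sum of the three polynomials, with the signs of the IHX relation, is zero.
\end{enumerate}
The value of the weight system on $\Gamma$ with legs on the edges $e_1,\ldots,e_k$ is $\partial_{e_1}\cdots\partial_{e_k}f_\Gamma$. Here each $e_i$ is oriented by the cyclic order at the foot of its leg.
\end{prop}

For a cycle $C$ of $\Gamma$, let $\lambda_C\in\HH_1(\Gamma;\Z)$ be its class. It is well defined up to sign, and it is primitive.

\begin{lemma}\label{L:Divisibility}
A weight system $f$ belongs to $\calC^m_{g,k}$ if and only if $\lambda_C^m$ divides $f_\Gamma$ for every skeleton $\Gamma$ and every cycle $C$ of $\Gamma$.
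\end{lemma}

\begin{proof}
If $m>k$ then both conditions say that $f=0$, so let $m\le k$. Fix $\Gamma$ and $C$. By the exact sequence of the pair $(\Gamma,C)$, the classes of the edges outside $C$ span the hyperplane $N=\ker\lambda_C\subset\HH^1(\Gamma;\Q)$. The products $[e_1]\cdots[e_k]$ with fewer than $m$ factors on $C$ therefore span
$$\Sym^{k-m+1}(N)\cdot\Sym^{m-1}\HH^1(\Gamma;\Q).$$
The annihilator of this space in $\Sym^k\HH_1(\Gamma;\Q)$ consists of the multiples of $\lambda_C^m$.
\end{proof}

\section{Cycles modulo two}\label{S:ModTwo}

In this section homology is taken with coefficients in $\F_2$, and cyclic orders play no role. A class $z\in\HH_1(\Gamma;\F_2)$ is a set of edges that has an even number of half-edges at each vertex. Since $\Gamma$ is trivalent, it is a union of vertex-disjoint cycles, which we call the \emph{components} of $z$.

\begin{prop}\label{P:Forcing}
Let $\calS$ be a collection of pairs $(\Gamma,z)$, where $\Gamma$ is a skeleton and $0\ne z\in\HH_1(\Gamma;\F_2)$. Suppose that
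\begin{enumerate}
\item $\calS$ contains every pair in which $z$ has one component;
\item if $\Gamma,\Gamma',\Gamma''$ is an IHX triple, and $(\Gamma',z)$ and $(\Gamma'',z)$ are in $\calS$, then so is $(\Gamma,z)$.
\end{enumerate}
Then $\calS$ contains all pairs.
\end{prop}

\begin{proof}
Let $c$ be the number of components of $z$. The case $c=1$ is (1). For $c\ge2$, let $d\ge1$ be the least number of edges in a path that joins two different components. We use induction on $(c,d)$, ordered lexicographically.

Choose such a path of length $d$. Let $e$ be its first edge, running from a vertex $u$ on a component $C$ to a vertex $v\ne u$. By minimality $e$ is not in $z$, so the two other half-edges $a,b$ at $u$ belong to $C$. Let $s,t$ be the other half-edges at $v$. Then $\Gamma=(ab|st)$, and we put $\Gamma'=(as|bt)$ and $\Gamma''=(at|bs)$.

Suppose that $d\ge2$. By minimality $v$ does not lie on $z$, so neither $s$ nor $t$ is in $z$. In each of $\Gamma'$ and $\Gamma''$, the class $z$ therefore contains the new edge, and $C$ now runs through both new vertices. The number of components is still $c$. The remaining $d-1$ edges of the path join $C$ to another component. By induction, $(\Gamma',z)$ and $(\Gamma'',z)$ are in $\calS$.

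Suppose that $d=1$. Then $s$ and $t$ belong to a component $C'\ne C$. All four of $a,b,s,t$ are in $z$, so in each of $\Gamma'$ and $\Gamma''$ the coefficient of $z$ on the new edge is $1+1=0$. Cutting $C$ at $u$ gives an arc with ends $a,b$, and cutting $C'$ at $v$ gives an arc with ends $s,t$. In both $\Gamma'$ and $\Gamma''$ these two arcs are joined into a single cycle. So $z$ has $c-1$ components in both graphs, and again $(\Gamma',z)$ and $(\Gamma'',z)$ are in $\calS$.

In either case (2) shows that $(\Gamma,z)\in\calS$.
\end{proof}

\begin{rem}
The case $d=1$ is where characteristic two is needed. Over $\Z$, one of the two resolutions represents $\lambda_C+\lambda_{C'}$ by a cycle, and the other represents $\lambda_C-\lambda_{C'}$ by a cycle.
\end{rem}

\section{The exponential bound}\label{S:Bound}

We now prove part (1) of Theorem~\ref{T:Range}.

\begin{thm}\label{T:Bound}
If $\calC^m_{g,k}\ne0$ then $k\ge m(2^g-1)$.
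\end{thm}

\begin{proof}
Let $0\ne f\in\calC^m_{g,k}$. There are finitely many skeleta up to isomorphism. After multiplying $f$ by a rational number, we may therefore assume that every $f_\Gamma$ lies in $\Sym^k\HH_1(\Gamma;\Z)$, and that at least one of them is not divisible by $2$. Let
$$\bar f_\Gamma\in\Sym^k\HH_1(\Gamma;\F_2)$$
be the reduction of $f_\Gamma$. The identifications in an IHX triple are defined over $\Z$, so
\begin{equation}\label{E:ModTwo}
\bar f_\Gamma+\bar f_{\Gamma'}+\bar f_{\Gamma''}=0
\end{equation}
for every such triple.

Let $\calS$ be the collection of pairs $(\Gamma,z)$ with $z\ne0$ such that $z^m$ divides $\bar f_\Gamma$. If $C$ is a cycle, then $\lambda_C^m$ divides $f_\Gamma$ over $\Q$ by Lemma~\ref{L:Divisibility}. Since $\lambda_C$ is part of a basis of $\HH_1(\Gamma;\Z)$, the quotient has integer coefficients. Reducing modulo two, we see that $\calS$ satisfies condition (1) of Proposition~\ref{P:Forcing}. Condition (2) follows from \eqref{E:ModTwo}. Hence $\calS$ contains all pairs.

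Choose $\Gamma$ with $\bar f_\Gamma\ne0$. The ring $\Sym\HH_1(\Gamma;\F_2)$ is a polynomial ring in $g$ variables, and its $2^g-1$ non-zero linear forms are pairwise non-associate primes. So
$$\prod_{0\ne z\in\HH_1(\Gamma;\F_2)}z^m$$
divides $\bar f_\Gamma$. Comparing degrees proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Main}]
Put $m=\lfloor k/(2^g-1)\rfloor+1$. Then $k<m(2^g-1)$, so $\calC^m_{g,k}=0$. This space is the annihilator of the span of the diagrams that have a cycle with at most $m-1$ legs. That span is therefore all of $\calP_{g,k}$.
\end{proof}

\section{Cuspidal weight systems and orientation}\label{S:Orientation}

In this section we work over $\Q$ again. We first find, for any non-zero weight system, a skeleton on which it is non-zero and has many symmetries. We then see what this skeleton must look like if the weight system is cuspidal.

\subsection{Bridges}
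A \emph{bridge} is an edge that lies on no cycle. The following lemma is the vanishing of Y-bridges from \cite[Section 4]{Ku}. We include a proof in the language of polynomials.

\begin{lemma}[Kuperberg]\label{L:Y}
If all three edges at some vertex of $\Gamma$ are bridges, then $f_\Gamma=0$ for every weight system $f$.
\end{lemma}

\begin{proof}
Let $v$ be the vertex and $y$ one of its edges. Remove $y$, together with the part $\Gamma_1$ of $\Gamma$ that lies beyond $y$, and smooth $v$. This leaves a trivalent graph $\Gamma_0$, in which the other two edges at $v$ have become one bridge $e_0$.

For an oriented edge $e$ of $\Gamma_0$, let $\Gamma(e)$ be obtained by attaching $y$ and $\Gamma_1$ at the midpoint of $e$, with the cyclic order (incoming, $y$, outgoing). All these skeleta have first homology $\HH_1(\Gamma_0)\oplus\HH_1(\Gamma_1)$. By AS, $f_{\Gamma(e)}$ changes sign when $e$ is reversed. By IHX, the sum of $f_{\Gamma(e)}$ over the three oriented edges leaving any vertex of $\Gamma_0$ is zero. Add these relations over all vertices on one side of $e_0$. Everything cancels except $\pm f_{\Gamma(e_0)}=\pm f_\Gamma$.
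\end{proof}

\subsection{Extremal skeleta}
Fix a non-zero weight system $f$. A \emph{system of cycles} in $\Gamma$ is a sequence $C_1,\ldots,C_r$ of vertex-disjoint cycles. Its \emph{type} is the sequence
$$(|C_1|,\ldots,|C_r|,\infty,\infty,\ldots),$$
where $|C|$ is the number of vertices on $C$. Call $(\Gamma;C_1,\ldots,C_r)$ \emph{extremal} if $f_\Gamma\ne0$ and its type is lexicographically least among all systems in skeleta on which $f$ is non-zero. There are finitely many types, so extremal systems exist. In an extremal system every cycle of $\Gamma$ meets some $C_i$, since otherwise we could append it and lower the type.

A \emph{spoke} of $C_i$ is a half-edge at a vertex of $C_i$ that does not belong to $C_i$. We orient each $C_i$, and give each of its vertices the cyclic order (incoming, spoke, outgoing).

\begin{lemma}\label{L:Swap}
Let $(\Gamma;C_1,\ldots,C_r)$ be extremal, and let $\Gamma'$ be obtained by exchanging the spokes at the two distinct endpoints of an edge of $C_i$. Then $f_{\Gamma'}=f_\Gamma$, and $(\Gamma';C_1,\ldots,C_r)$ is extremal.
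\end{lemma}

\begin{proof}
With our choice of cyclic orders, the IHX relation at that edge reads $f_\Gamma-f_{\Gamma'}=\pm f_{\Gamma''}$. In $\Gamma''$ the two spokes meet at a new vertex, which is joined to $C_i$ by a single edge. The cycle $C_i$ has one vertex fewer in $\Gamma''$, while the other $C_j$ are unchanged and still disjoint from it. This system has smaller type, so $f_{\Gamma''}=0$. The system in $\Gamma'$ has the same type as the one in $\Gamma$.
\end{proof}

\begin{prop}\label{P:Spokes}
Let $(\Gamma;C_1,\ldots,C_r)$ be extremal, and let $y$ be an edge that contains a spoke of some $C_i$. Then $\partial_yf_\Gamma=0$.
\end{prop}

\begin{proof}
If $|C_i|=1$, then $y$ is a bridge and $\partial_y=0$. Otherwise, slide the foot of the spoke once around $C_i$, past each of the other spokes in turn. By Lemma~\ref{L:Swap} the polynomial does not change, and at the end we have returned to $\Gamma$. So $f_\Gamma$ is fixed by the automorphism $T$ of $\HH_1(\Gamma;\Q)$ obtained by composing the successive identifications.

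Let us compute $T$. The coefficients of a class $z$ on the edges outside $C_i$ never change. Its coefficient at a point of $C_i$ changes by $\pm y(z)$ when the foot passes that point, with a sign that does not depend on the point. Every point is passed once, so
$$T(z)=z\pm y(z)\lambda_{C_i}.$$
Since $y(\lambda_{C_i})=0$, the derivation $D=\pm\lambda_{C_i}\partial_y$ is nilpotent on $\Sym^k\HH_1(\Gamma;\Q)$, and $T$ acts there as $\exp D$. From $Tf_\Gamma=f_\Gamma$ we get $Df_\Gamma=(\log T)f_\Gamma=0$. Dividing by $\lambda_{C_i}$ gives the result.
\end{proof}

We can now prove part (2) of Theorem~\ref{T:Range}. Since $\calC^m_{g,k}\subset\calC^1_{g,k}$, it is enough to take $m=1$.

\begin{thm}\label{T:Parity}
Let $f$ be a non-zero cuspidal weight system on $\calP_{g,k}$. Then $f_\Gamma\ne0$ for some skeleton $\Gamma$ that consists of $g$ disjoint cycles joined by $g-1$ bridges. Moreover, $k$ is even.
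\end{thm}

\begin{proof}
Let $(\Gamma;C_1,\ldots,C_r)$ be extremal. Suppose that an edge $y$ containing a spoke lies on a cycle $C$. Then $\lambda_C$ has degree one in the direction $[y]$, and it divides $f_\Gamma$ by Lemma~\ref{L:Divisibility}. But $f_\Gamma$ is non-zero and has degree zero in that direction, by Proposition~\ref{P:Spokes}. This is a contradiction. So every spoke lies in a bridge.

It follows that a cycle which meets $C_i$ is equal to $C_i$. Every cycle meets some $C_i$, so the $C_i$ are the only cycles of $\Gamma$. Thus $r=g$, and all the other edges are bridges. By Lemma~\ref{L:Y}, every vertex lies on one of the $C_i$. This proves the first assertion.

The classes $\lambda_i=\lambda_{C_i}$ form a basis of $\HH_1(\Gamma;\Q)$. Write $f_\Gamma=F(\lambda_1,\ldots,\lambda_g)$. By exchanging neighboring spokes repeatedly, reverse the cyclic order of the spokes along every $C_i$, and call the result $\Gamma'$. These exchanges preserve the classes $\lambda_i$, so Lemma~\ref{L:Swap} gives $f_{\Gamma'}=F(\lambda_1,\ldots,\lambda_g)$.

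There is an isomorphism of graphs $\Gamma'\to\Gamma$ that is the identity on the bridges and reverses the direction of each $C_i$. It sends $\lambda_i$ to $-\lambda_i$, and it reverses the cyclic order at all $2g-2$ vertices. Hence
$$F(-\lambda_1,\ldots,-\lambda_g)=(-1)^{2g-2}F(\lambda_1,\ldots,\lambda_g).$$
Since $F$ is non-zero and homogeneous of degree $k$, the number $k$ is even.
\end{proof}

\section{Planar weight systems}\label{S:Planar}

In this section we prove part (3) of Theorem~\ref{T:Range}. Let
$$R_g=\Q[y_0,\ldots,y_g]/(y_0+\cdots+y_g).$$
The ring of invariants $R_g^{\Sigma_{g+1}}$ is a polynomial ring on generators of degrees $2,3,\ldots,g+1$. Its dimension in degree $j$ is $q_g(j)$.

A choice $o$ of cyclic orders at the vertices of a skeleton $\Gamma$ determines an oriented surface with boundary that retracts onto $\Gamma$. Call $o$ \emph{planar} if this surface has genus zero. It then has $g+1$ boundary components. Their classes $b_0(o),\ldots,b_g(o)\in\HH_1(\Gamma;\Q)$ have sum zero, and any $g$ of them form a basis. Let $\epsilon(o)$ be $+1$ or $-1$ according as $o$ differs from the given cyclic orders of $\Gamma$ at an even or an odd number of vertices. For $F\in R_g^{\Sigma_{g+1}}$, homogeneous of degree $k$, put
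\begin{equation}\label{E:Planar}
f^F_\Gamma=\sum_{o\ \mathrm{planar}}\epsilon(o)\,F\big(b_0(o),\ldots,b_g(o)\big).
\end{equation}
This is a form of the construction in \cite[Section 6]{BN}.

\begin{lemma}\label{L:Planar}
The family $f^F$ is a weight system. If $k$ is even, then the linear map $F\mapsto f^F$ is injective.
\end{lemma}

\begin{proof}
Properties (1) and (2) of Proposition~\ref{P:Dictionary} are clear. For (3), fix the cyclic orders away from the edge in question. Each of the three resolutions has four choices of cyclic orders at its two vertices, and each choice induces a cyclic order at the contracted $4$-valent vertex. Every one of the six cyclic orders at that vertex arises exactly twice, with opposite signs. This is the cancellation that proves the Jacobi identity for commutators. The surface and its boundary classes depend only on the cyclic orders of the contracted graph, so the terms cancel in pairs.

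For injectivity, choose $\Gamma$ with exactly two planar choices $o$ and $\bar o$, opposite to each other at every vertex. For $g=2$ take the theta graph. For $g\ge3$ take a $3$-connected planar trivalent graph, for instance a tetrahedron with a vertex replaced by a triangle $g-3$ times in succession. Its embedding in the sphere is unique up to reflection, by Whitney's theorem \cite{Wh}. The number of vertices is even, so $\epsilon(\bar o)=\epsilon(o)$. The boundary classes of $\bar o$ are the negatives of those of $o$. For even $k$ we get
$$f^F_\Gamma=\pm2F\big(b_0(o),\ldots,b_g(o)\big),$$
which vanishes only if $F=0$.
\end{proof}

Now define
$$\Phi=\prod_{\emptyset\ne S\subset\{1,\ldots,g\}}\Big(\sum_{i\in S}y_i\Big)\in R_g.$$
It is non-zero of degree $2^g-1$. Up to sign, its factors correspond to the partitions of $\{0,\ldots,g\}$ into two non-empty sets. So $\Sigma_{g+1}$ acts on $\Phi$ through a character. The transposition of $1$ and $2$ fixes $\Phi$, and therefore this character is trivial.

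\begin{prop}\label{P:Examples}
Let $k\ge m(2^g-1)$ be even. Then $G\mapsto f^{\Phi^mG}$ is an injective linear map from the part of $R_g^{\Sigma_{g+1}}$ of degree $k-m(2^g-1)$ to $\calC^m_{g,k}$.
\end{prop}

\begin{proof}
Injectivity follows from Lemma~\ref{L:Planar}. Let $C$ be a cycle of $\Gamma$, and let $o$ be planar. Then $C$ separates the planar surface into two parts. Let $S$ be the set of boundary components in the part that does not contain the one numbered $0$. We have
$$\lambda_C=\pm\sum_{i\in S}b_i(o),$$
and $S$ is non-empty because $\lambda_C\ne0$. So $\lambda_C$ divides $\Phi(b_0(o),\ldots,b_g(o))$. For $F=\Phi^mG$, every term of \eqref{E:Planar} is then divisible by $\lambda_C^m$, and Lemma~\ref{L:Divisibility} applies.
\end{proof}

This completes the proof of Theorem~\ref{T:Range}, and hence of Corollary~\ref{C:Even}. In particular, take $m$ even and $k=m(2^g-1)$. The diagrams that have a cycle with \emph{fewer} than $k/(2^g-1)$ legs then do not span $\calP_{g,k}$. So the constant in Theorem~\ref{T:Main} cannot be improved for any $g$.

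\section{The growth of the cuspidal part}\label{S:Growth}

\begin{thm}\label{T:Growth}
Let $c_n=\sum_{g+k-1=n}\dim\calC^1_{g,k}$. Then $c_n=n^{(1+o(1))\log_2n}$.
\end{thm}

\begin{proof}
We begin with the upper bound. If $\calC^1_{g,k}\ne0$, then $2^g-1\le k\le n-1$ by Theorem~\ref{T:Bound}, so $g\le\log_2n$. A skeleton is determined by a pairing of $6g-6$ half-edges, so there are at most $(6g)^{3g}$ of them. For each skeleton,
$$\dim\Sym^k\HH_1(\Gamma;\Q)\le(k+1)^{g-1}\le n^{g}.$$
Therefore
$$c_n\le\sum_{2\le g\le\log_2n}(6g)^{3g}n^g=n^{\log_2n+O(\log\log n)}.$$

For the lower bound, let $n$ be large. Choose $g$ to be $\lfloor\log_2n\rfloor-2$ or $\lfloor\log_2n\rfloor-3$, whichever makes $k=n+1-g$ even. Then $2^g\le n/4$, and $j=k-(2^g-1)$ is at least $n/2$. By Proposition~\ref{P:Examples}, $c_n\ge q_g(j)$.

To estimate $q_g(j)$, choose the multiplicity of each of the $g-2$ part sizes $4,\ldots,g+1$ to be any integer between $0$ and $j/(2(g+1)^2)$. These parts add up to at most $j/2$. The remainder is at least $2$, so it can be filled with parts of size $2$ and $3$. Different choices give different partitions. Hence
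$$c_n\ge\Big(\frac{j}{2(g+1)^2}\Big)^{g-2}=n^{\log_2n-O(\log\log n)}.\qedhere$$
\end{proof}

Theorem~\ref{T:Parity} says that a cuspidal weight system is detected by cycles joined in the pattern of a tree. It suggests a statement for all weight systems, in which the tree is replaced by an arbitrary graph. A \emph{wheel} is a cycle with a number of spokes, symmetrized over the orderings of the spokes.

\begin{conj}\label{C:Wheels}
The space $\calP_{g,k}$ is spanned by the connected diagrams obtained from a disjoint union of wheels by joining some of the spokes in pairs and leaving the others as legs.
\end{conj}

A wheel with an odd number of spokes is zero, so Conjecture~\ref{C:Wheels} would imply the odd Vassiliev conjecture. We have not proved it.

\begin{thebibliography}{FTW}

\bibitem[ALV]{ALV} G. Arone, P. Lambrechts and I. Voli\'c, \emph{Calculus of functors, operad formality, and rational homology of embedding spaces}, Acta Math. \textbf{199} (2007), 153--198.

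\bibitem[AT]{AT} G. Arone and V. Turchin, \emph{Graph-complexes computing the rational homotopy of high dimensional analogues of spaces of long knots}, Ann. Inst. Fourier \textbf{65} (2015), 1--62.

\bibitem[BN]{BN} D. Bar-Natan, \emph{On the Vassiliev knot invariants}, Topology \textbf{34} (1995), 423--472.

\bibitem[CD]{CD} S. Chmutov and S. Duzhin, \emph{A lower bound for the number of Vassiliev knot invariants}, Topology Appl. \textbf{92} (1999), 201--223.

\bibitem[Da]{Da} O. Dasbach, \emph{On the combinatorial structure of primitive Vassiliev invariants, III. A lower bound}, Commun. Contemp. Math. \textbf{2} (2000), 579--590.

\bibitem[Di]{Di} L. E. Dickson, \emph{A fundamental system of invariants of the general modular linear group with a solution of the form problem}, Trans. Amer. Math. Soc. \textbf{12} (1911), 75--98.

\bibitem[FTW]{FTW} B. Fresse, V. Turchin and T. Willwacher, \emph{On the rational homotopy type of embedding spaces of manifolds in $\R^n$}, arXiv:2008.08146.

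\bibitem[Kn]{Kn} J. Kneissler, \emph{The number of primitive Vassiliev invariants up to degree twelve}, arXiv:q-alg/9706022.

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Vassiliev's knot invariants}, Adv. Soviet Math. \textbf{16}, Part 2 (1993), 137--150.

\bibitem[Ku]{Ku} G. Kuperberg, \emph{Odd Vassiliev invariants vanish at four loops}, arXiv:2608.11334.

\bibitem[LTV]{LTV} P. Lambrechts, V. Turchin and I. Voli\'c, \emph{The rational homology of spaces of long knots in codimension $>2$}, Geom. Topol. \textbf{14} (2010), 2151--2187.

\bibitem[MO]{MO} D. Moskovich and T. Ohtsuki, \emph{Vanishing of 3-loop Jacobi diagrams of odd degree}, J. Combin. Theory Ser. A \textbf{114} (2007), 919--930.

\bibitem[Wh]{Wh} H. Whitney, \emph{Congruent graphs and the connectivity of graphs}, Amer. J. Math. \textbf{54} (1932), 150--168.

\bibitem[Za]{Za} D. Zagier, \emph{Vassiliev invariants and a strange identity related to the Dedekind eta-function}, Topology \textbf{40} (2001), 945--960.

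\end{thebibliography}

\end{document}
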